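\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{General Bell-inequality violation and teleportation fidelity for arbitrary two-qubit states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horodecki {\it et al.} proved that a two-qubit state is useful for teleportation if it violates a Bell inequality built from spin correlations alone. Hu showed that Pauli corrections suffice for X states violating the Bell-CHSH inequality. Here we remove the restrictions on both the state and the inequality. Every two-qubit state that violates {\it any} Bell inequality with projective or other two-outcome measurements gives average fidelity $F>2/3$ with Pauli corrections only. The number of settings is arbitrary, marginal terms are allowed, and the constant $2/3$ is optimal. The proof constructs a local hidden variable model for every state that is useless for standard teleportation. We also show that a violation by a factor $R$ forces $F\geqslant(1+R)/3$, and that Pauli corrections still suffice when the sender may use general measurements in both tasks.
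\end{abstract}

\maketitle

\section{Introduction}

Teleportation \cite{Bennett} and the violation of Bell inequalities \cite{Bell,Clauser} are two ways in which a shared state can outperform classical resources. Both require entanglement, but for mixed states entanglement guarantees neither a Bell violation \cite{Werner} nor an average fidelity above the classical value $2/3$ in the standard teleportation scheme \cite{Horodecki1}. Popescu \cite{Popescu} found states that beat this value although their projective measurements have a local hidden variable (LHV) model, and he asked how the two properties are related. His example rules out one implication. The other one, that a Bell violation makes a two-qubit state useful for teleportation, is the subject of this paper.

Horodecki {\it et al.} \cite{Horodecki1} proved this implication for the Bell-CHSH inequality, and more generally for inequalities that contain only expectation values of products of spin operators. Hu \cite{Hu} showed that for X states a CHSH violation suffices even when the receiver is limited to the identity and the Pauli rotations. Later work obtained the same conclusions from a three-setting linear steering inequality, for general states \cite{Bhattacharya} and for X states with Pauli corrections \cite{Fan}. In the opposite direction, Cavalcanti {\it et al.} \cite{Cavalcanti} showed that every useful state becomes nonlocal when many copies are measured jointly.

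The single-copy results above all compare two functions of the correlation matrix. A general Bell inequality also has marginal terms, which depend on the local Bloch vectors. These terms matter: the inequality $I_{3322}$ detects two-qubit states that satisfy CHSH \cite{Collins}. To cover all inequalities one needs an LHV model for every useless state, whatever its Bloch vectors. The usual constructions by local hidden states \cite{Werner,Jevtic,Bowles} cannot provide this. For example, with $|\Psi^-\rangle$ the singlet,
\begin{equation}
 \rho_\star=\tfrac12|\Psi^-\rangle\langle\Psi^-|+\tfrac12|00\rangle\langle00|
 \label{star}
\end{equation}
is useless for standard teleportation, yet it is steerable in both directions, like every entangled two-qubit state of rank two \cite{Zhang}.

We construct the required model below. This settles the implication for all two-outcome measurements, and in particular for all projective ones. We then allow the sender general measurements, a direction proposed at the end of Ref.~\cite{Horodecki1}.

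\section{Bell-inequality violation and teleportation via arbitrary two-qubit states}

We write the state shared by Alice and Bob as
\begin{equation}
 \rho=\tfrac14\Big(I\otimes I+r\cdot\sigma\otimes I+I\otimes s\cdot\sigma
 +\sum_{n,m}t_{nm}\sigma_n\otimes\sigma_m\Big).
\end{equation}
Let $t_1,t_2,t_3\geqslant0$ be the singular values of $T=(t_{nm})$, in any order, and let $N=t_1+t_2+t_3$. Local unitaries bring $T$ to ${\rm diag}(t_1,t_2,t_3)$ if $\det T\geqslant0$, and to minus this matrix otherwise.

The spin-flipped state $\tilde\rho=(\sigma_2\otimes\sigma_2)\rho^*(\sigma_2\otimes\sigma_2)$ has parameters $(-r,-s,T)$. Hence $\rho_0=(\rho+\tilde\rho)/2$ is a state with parameters $(0,0,T)$. For $\det T\geqslant0$ its eigenvalues are
\begin{equation}
 \tfrac14(1-N),\qquad \tfrac14(1+N-2t_i)\quad(i=1,2,3).
 \label{eig}
\end{equation}
For $\det T<0$ the signs of $N$ and $t_i$ are reversed. In particular, $N>1$ requires $\det T<0$.

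Throughout, Bob applies only the identity or a Pauli rotation. Suppose that Alice applies a channel $\Lambda$ to her half of $\rho$ and then makes the usual Bell measurement. The average fidelity is \cite{Horodecki2,Bowen}
\begin{equation}
 F=\tfrac13+\tfrac23\langle\Psi^-|(\Lambda\otimes{\rm id})(\rho)|\Psi^-\rangle .
 \label{fid}
\end{equation}
Let $F_{\rm B}$ be the maximum over unitary $\Lambda$, for which Alice simply measures in a rotated Bell basis. Let $F_{\rm G}\geqslant F_{\rm B}$ be the maximum over all channels, for which she performs a general four-outcome measurement (POVM). Equation (\ref{fid}) gives $F_{\rm B}=\max_O[\frac12-\frac16{\rm tr}(OT)]$, with $O$ a rotation. This coincides with the optimum of the standard scheme of Ref.~\cite{Horodecki1}, in which Bob may apply any unitary. It is shown there that
\begin{equation}
 F_{\rm B}>\tfrac23\iff N>1,\quad\text{and then}\quad F_{\rm B}=\tfrac12+\tfrac16N .
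 \label{useful}
\end{equation}
Our first goal is therefore an LHV model for all states with $N\leqslant1$.

We start from the Kochen-Specker model of a single qubit \cite{Kochen}, which has often been used to simulate entanglement \cite{GisinGisin,Degorre}. As in the communication protocols of Renner and Quintino for pure states \cite{Renner}, we add up the Kochen-Specker densities of Bob's conditional states. We then use the mixedness of these states to make the sum independent of Alice's measurement, so that no communication is needed.

Let $d\lambda$ be the uniform probability measure on the unit sphere, and let $u_+=\max\{u,0\}$. For any vector $v$ and unit vector $y$,
\begin{equation}
 \int|v\cdot\lambda|\,d\lambda=\frac{|v|}{2},\qquad
 \int\lambda\,{\rm sgn}(y\cdot\lambda)\,d\lambda=\frac y2 .
 \label{int}
\end{equation}
Define
\begin{equation}
 W(T,s)=2\int\max\{|T\lambda|,|s\cdot\lambda|\}\,d\lambda ,
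 \label{W}
\end{equation}
and suppose that $W(T,s)\leqslant1$.

Let Alice measure any POVM $\{E_k\}$. Outcome $k$ leaves Bob with an unnormalized state $(p_kI+v_k\cdot\sigma)/2$, where $|v_k|\leqslant p_k$, $\sum_kp_k=1$ and $\sum_kv_k=s$. If he measures $y\cdot\sigma$, the joint probabilities are
\begin{equation}
 P(k,\pm)=\tfrac12(p_k\pm v_k\cdot y).
 \label{born}
\end{equation}
For any signs $\epsilon_k$, the operator $\sum_k\epsilon_kE_k=x_0I+x\cdot\sigma$ lies between $-I$ and $I$, so $|x_0|+|x|\leqslant1$. Also $\sum_k\epsilon_kv_k\cdot\lambda=x_0\,s\cdot\lambda+x\cdot T\lambda$. Maximizing over the signs gives
\begin{equation}
 \sum_k|v_k\cdot\lambda|\leqslant\max\{|T\lambda|,|s\cdot\lambda|\}.
 \label{env}
\end{equation}
Now introduce the even functions
\begin{align}
 h(\lambda)&=2\max\{|T\lambda|,|s\cdot\lambda|\}+1-W(T,s),\nonumber\\
 g(\lambda)&=h(\lambda)-2\sum_k|v_k\cdot\lambda| .
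\end{align}
The function $h$ has integral one. By Eqs.~(\ref{int}) and (\ref{env}), $g$ is nonnegative and has integral $\delta=\sum_k(p_k-|v_k|)$. Put
\begin{equation}
 \mu_k(\lambda)=4(v_k\cdot\lambda)_++\frac{p_k-|v_k|}{\delta}\,g(\lambda)\geqslant0 .
\end{equation}
If $\delta=0$, then $g=0$ and the last term is omitted. Since $2u_+=u+|u|$, the sum
\begin{equation}
 \mu(\lambda)=\sum_k\mu_k(\lambda)=h(\lambda)+2s\cdot\lambda
\end{equation}
is a probability density that does not depend on the POVM.

Let the source distribute $\lambda$ with density $\mu$. Alice outputs $k$ with probability $\mu_k(\lambda)/\mu(\lambda)$, and Bob outputs ${\rm sgn}(y\cdot\lambda)$. The odd part of $\mu_k$ is $2v_k\cdot\lambda$, so Eq.~(\ref{int}) gives
\begin{equation}
 \int\mu_k\,d\lambda=p_k,\qquad
 \int\mu_k\,{\rm sgn}(y\cdot\lambda)\,d\lambda=v_k\cdot y .
\end{equation}
This reproduces Eq.~(\ref{born}). Any two-outcome measurement on a qubit is a spin measurement followed by classical processing, because its two effects commute. We have thus proved the following criterion.
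\\

{\bf Proposition 1.} If $W(T,s)\leqslant1$, then $\rho$ has an LHV model for all POVMs of Alice and all two-outcome measurements of Bob. If $W(T^{\sf T},r)\leqslant1$, the same holds with the parties exchanged.
\\

For $r=s=0$ this condition reduces to the known unsteerability condition for Bell-diagonal states \cite{Jevtic,Nguyen}.

We need three simple properties of $W$. First, it is jointly convex and positively homogeneous in $(T,s)$. Second, $W(O_1TO_2,O_2^{\sf T}s)=W(T,s)$ for all orthogonal $O_1,O_2$. Third, $W\leqslant1$ for separable states. The last property follows from convexity, since a pure product state has $|T\lambda|=|s\cdot\lambda|$ and $|s|=1$, and hence $W=1$.

We next show that $W$ depends on $s$ only through the number
\begin{equation}
 \tau(T,s)=\max_{|\lambda|=1}\big[(s\cdot\lambda)^2-|T\lambda|^2\big].
 \label{tau}
\end{equation}
This is the largest eigenvalue of $Q=ss^{\sf T}-G$, where $G=T^{\sf T}T$. The statement is a spatial form of Graves' classical theorem on confocal ellipses (see Ref.~\cite{Izmestiev} for confocal geometry), and we include a proof.

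If $\tau(T,s)\leqslant0$, then $W(T,s)=W(T,0)$, which is the smallest possible value. For $u>0$, the set of $s$ with $\tau(T,s)=u$ is the ellipsoid
\begin{equation}
 s^{\sf T}(G+uI)^{-1}s=1 .
 \label{ell}
\end{equation}
Its normal at $s$ is $n=(G+uI)^{-1}s$, which satisfies $s\cdot n=1$ and $Qn=un$. Write
\begin{equation}
 W(T,s)=W(T,0)+4\int(s\cdot\lambda-|T\lambda|)_+\,d\lambda .
\end{equation}
At a point of the ellipsoid $Q\neq0$, so the equation $s\cdot\lambda=|T\lambda|$ holds only on a null set. By dominated convergence, $W$ is differentiable in $s$ there, with
\begin{equation}
 \nabla_sW=4\int_C\lambda\,d\lambda,\qquad C=\{\lambda:s\cdot\lambda>|T\lambda|\}.
\end{equation}
The form $Q$ is nonpositive on the plane orthogonal to $s$, so $u$ is its only positive eigenvalue. The region $\lambda^{\sf T}Q\lambda>0$ therefore consists of two opposite convex cones, each invariant under the rotation by $\pi$ about $n$. The function $s\cdot\lambda$ does not vanish in this region, so $C$ is the part of the sphere lying in one of the two cones. By symmetry, $\nabla_sW$ is parallel to $n$.

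It follows that $W$ is constant on each ellipsoid (\ref{ell}). These ellipsoids grow with $u$, and $W$ does not decrease when $s$ is stretched. Hence
\begin{equation}
 W(T,s)=\Gamma_T\big(\tau(T,s)\big)
 \label{graves}
\end{equation}
for a nondecreasing function $\Gamma_T$ on the real line, equal to $W(T,0)$ for nonpositive arguments. By orthogonal invariance, $\Gamma_T$ depends only on the unordered singular values of $T$.

Two arguments of $\Gamma_T$ will be important:
\begin{equation}
 \tau_0=\tfrac12(1-t_1^2-t_2^2-t_3^2),\qquad \tau_1=\tau_0+\tfrac12\sqrt D .
\end{equation}
The second is used only for $N\leqslant1$, and
\begin{align}
 D&=(1-N)\prod_{i=1}^3(1+N-2t_i)\nonumber\\
 &=\big[(1+t_3)^2-(t_1-t_2)^2\big]\big[(1-t_3)^2-(t_1+t_2)^2\big].
 \label{D}
\end{align}
Both are symmetric in $t_1,t_2,t_3$, and $0\leqslant\tau_0\leqslant\tau_1$ when $N\leqslant1$. We claim that
\begin{equation}
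 \Gamma_T(\tau_1)\leqslant1\qquad\text{whenever }N\leqslant1 .
 \label{key}
\end{equation}

By Eq.~(\ref{graves}), we may test this on any state that has the given singular values and has $\tau=\tau_1$. X states suffice. Consider
\begin{align}
 \xi_q&=q|\phi\rangle\langle\phi|+(1-q)|\psi\rangle\langle\psi|,\nonumber\\
 |\phi\rangle&=\cos\tfrac\alpha2|00\rangle+\sin\tfrac\alpha2|11\rangle,\nonumber\\
 |\psi\rangle&=\cos\tfrac\beta2|10\rangle+\sin\tfrac\beta2|01\rangle,
\end{align}
with $\alpha,\beta\in[0,\pi/2]$. Its correlation matrix is diagonal, with entries
\begin{equation}
 t_{1,2}=(1-q)\sin\beta\pm q\sin\alpha,\qquad t_3=2q-1 .
 \label{tq}
\end{equation}
Every nonnegative triple with $N\leqslant1$ and $t_1\geqslant t_2$ arises in this way, because $t_1-t_2\leqslant1+t_3$ and $t_1+t_2\leqslant1-t_3$. Bob's Bloch vector is $(0,0,s_3)$, where $s_3=q\cos\alpha+(1-q)\cos\beta$. Equivalently,
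\begin{align}
 2s_3={}&\sqrt{(1+t_3)^2-(t_1-t_2)^2}\nonumber\\
 &+\sqrt{(1-t_3)^2-(t_1+t_2)^2}.
\end{align}
Squaring gives $s_3^2-t_3^2=\tau_1$. Thus $\xi_q$ has $W=\Gamma_T(\tau_1)$ whenever the entries (\ref{tq}) are nonnegative. Their sum is automatically at most one.

Suppose first that one singular value vanishes. By symmetry we may label it $t_2$. The Pauli expansion of the corresponding $\xi_q$ contains no $\sigma_2$, so $\xi_q$ equals its partial transpose. A two-qubit state with positive partial transpose is separable \cite{Horodecki3}. Hence $W\leqslant1$, and Eq.~(\ref{key}) holds in this case.

Suppose next that all three singular values are positive. Choose $q,\alpha,\beta$ as above. Then
\begin{equation}
 \tfrac12<q<q_*=\frac{\sin\beta}{\sin\alpha+\sin\beta},
\end{equation}
so $\xi_q$ is a mixture of $\xi_{1/2}$ and $\xi_{q_*}$, taken with the same $\alpha$ and $\beta$. Both of these states have nonnegative entries (\ref{tq}), with $t_3=0$ for the former and $t_2=0$ for the latter. By the first case both have $W\leqslant1$. Convexity of $W$ completes the proof of Eq.~(\ref{key}).

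It remains to bound $\tau$ for an arbitrary state. Let $\tau_A=\tau(T^{\sf T},r)$ and $\tau_B=\tau(T,s)$. Choose local frames whose third axes attain these two maxima in Eq.~(\ref{tau}). The matrix $T$ need not be diagonal in these frames. In the corresponding product basis, let $a,b,c,d$ be the diagonal elements of $\rho$, and let $w=\langle00|\rho|11\rangle$ and $z=\langle01|\rho|10\rangle$. Then
\begin{align}
 16ad&=(1+t_{33})^2-(r_3+s_3)^2,\nonumber\\
 16bc&=(1-t_{33})^2-(r_3-s_3)^2,\nonumber\\
 16|w|^2&=(t_{11}-t_{22})^2+(t_{12}+t_{21})^2,\nonumber\\
 16|z|^2&=(t_{11}+t_{22})^2+(t_{12}-t_{21})^2 .
\end{align}
The inequalities $|w|^2\leqslant ad$ and $|z|^2\leqslant bc$ hold for every state, of X form or not. Adding them gives
\begin{equation}
 r_3^2+s_3^2-t_{33}^2+\sum_{n,m\leqslant2}t_{nm}^2\leqslant1 .
\end{equation}
By the choice of frames, $\tau_A=r_3^2-\sum_mt_{3m}^2$ and $\tau_B=s_3^2-\sum_nt_{n3}^2$. The left-hand side above is therefore $\tau_A+\tau_B+{\rm tr}\,T^{\sf T}T$, and we obtain
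\begin{equation}
 \tau_A+\tau_B\leqslant2\tau_0 .
\end{equation}
At least one of $\tau_A,\tau_B$ is at most $\tau_0$. Since $\Gamma_{T^{\sf T}}=\Gamma_T$, every two-qubit state satisfies
\begin{equation}
 \min\{W(T,s),W(T^{\sf T},r)\}\leqslant\Gamma_T(\tau_0).
 \label{min}
\end{equation}
For $N\leqslant1$ the right-hand side is at most $\Gamma_T(\tau_1)\leqslant1$. Combining this with Proposition 1 and Eq.~(\ref{useful}) gives our main result.
\\

{\bf Proposition 2.} Every two-qubit state with $F_{\rm B}\leqslant2/3$ has an LHV model for all two-outcome measurements. For at least one of the two parties the model also covers all POVMs. Consequently, every two-qubit state that violates any Bell inequality with two-outcome measurements has $F_{\rm B}>2/3$: it teleports nonclassically with a rotated Bell measurement and Pauli corrections only.
\\

The constant cannot be raised. The states $\cos\theta|00\rangle+\sin\theta|11\rangle$ with $0<\theta\leqslant\pi/4$ violate CHSH \cite{Gisin}, and their fidelity $F_{\rm B}=(2+\sin2\theta)/3$ tends to $2/3$ as $\theta\to0$. The implication also cannot be reversed, by Popescu's example.

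For an X state, local phase rotations make $w$ and $z$ nonnegative, and $\rho_0$ is then Bell diagonal. A maximally entangled state has the same overlap with $\rho$ as with $\rho_0$, so
\begin{equation}
 F_{\rm B}=\tfrac13+\tfrac13\max\{a+d+2|w|,\;b+c+2|z|\}.
\end{equation}
This is the quantity $F^{(2)}_{\rm max}$ of Ref.~\cite{Hu}, whose first proposition is thus a special case of Proposition 2. The gap of up to $1/9$ found in that paper is measured from $\frac12+\frac16N$. For $\det T>0$ this expression is only an upper bound. The true optimum with arbitrary unitaries is $F_{\rm B}$ itself.

We now ask how large a violation is compatible with a given fidelity. Let $N>1$, so that $\det T<0$, and put $\kappa=(N-1)/2$. Positivity of $\rho_0$ gives $t_i\geqslant\kappa$ for each $i$, and summing shows that $\kappa\leqslant1$. We can therefore write
\begin{equation}
 t_i=(1-\kappa)t_i'+\kappa,\qquad t_i'\geqslant0,\quad\sum_it_i'=1 .
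\end{equation}
Let $T'={\rm diag}(t_1',t_2',t_3')$, let $\tau_0'\geqslant0$ be its value of $\tau_0$, and set $\ell=(t_1'^2+\tau_0')^{1/2}\geqslant t_1'$. Direct substitution gives
\begin{align}
 t_1^2+\tau_0&=(1-\kappa)^2\ell^2+2\kappa(1-\kappa)t_1'\nonumber\\
 &\leqslant[(1-\kappa)\ell+\kappa]^2 .
\end{align}
Let $e=(1,0,0)$. The last inequality shows that the pair $(1-\kappa)(T',\ell e)+\kappa(I,e)$ has $\tau\geqslant\tau_0$, and its matrix has the same singular values as $T$. We have $W(T',\ell e)=\Gamma_{T'}(\tau_0')\leqslant1$ by Eq.~(\ref{key}), and $W(I,e)=2$. Monotonicity of $\Gamma_T$ and convexity of $W$ now yield
\begin{equation}
 \Gamma_T(\tau_0)\leqslant(1-\kappa)+2\kappa=3F_{\rm B}-1 .
\end{equation}
The noisy state $\rho_\eta=\eta\rho+(1-\eta)I\otimes I/4$ has parameters $(\eta r,\eta s,\eta T)$. By homogeneity and Eq.~(\ref{min}), it satisfies one of the two conditions of Proposition 1 whenever $\eta(3F_{\rm B}-1)\leqslant1$.

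To express this in terms of violations, write a Bell inequality for outcomes $\pm1$ as
\begin{equation}
 \sum_ic_i\langle A_i\rangle+\sum_jc_j'\langle B_j\rangle
 +\sum_{i,j}c_{ij}\langle A_iB_j\rangle\leqslant1 .
 \label{bell}
\end{equation}
For spin observables, the left-hand side on $\rho_\eta$ is $\eta$ times its value on $\rho$. This proves the following bound.
\\

{\bf Proposition 3.} If $F_{\rm B}>2/3$, then $\rho_\eta$ has an LHV model for all two-outcome measurements whenever $0\leqslant\eta\leqslant1/(3F_{\rm B}-1)$. If spin measurements on a two-qubit state give a value $R>1$ in any Bell inequality (\ref{bell}), then $F_{\rm B}\geqslant(1+R)/3$.
\\

For CHSH the stronger estimate $F_{\rm B}\geqslant\frac12+\frac16R^2$ is known \cite{Horodecki1}. Our bound is its tangent at $R=1$, and it holds for every inequality.

Finally, in Proposition 2 the state decides which party may use POVMs. We now require that this party be the sender, and we let her use a general measurement for teleportation as well. The first step is to show that
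\begin{equation}
 W(T,s)\leqslant1\quad\text{for every state with }\det T\geqslant0 .
 \label{pos}
\end{equation}

The operators $\rho_0\pm(\rho-\rho_0)$ equal $\rho$ and $\tilde\rho$, so both are positive. Hence $\rho-\rho_0=\sqrt{\rho_0}K\sqrt{\rho_0}$ for some Hermitian $K$ with $\|K\|\leqslant1$. For a unit vector $\lambda$, put $S=I\otimes\lambda\cdot\sigma$ and $M=\sqrt{\rho_0}S\sqrt{\rho_0}$. Then
\begin{equation}
 |s\cdot\lambda|=|{\rm tr}(KM)|\leqslant{\rm tr}|M| .
\end{equation}
The spin flip preserves spectra and sends $M$ to $-M$. The eigenvalues of $M$ are therefore $\pm m_1,\pm m_2$ with $m_i\geqslant0$, and
\begin{equation}
 ({\rm tr}|M|)^2=4(m_1+m_2)^2=2\,{\rm tr}M^2+8\sqrt{\det M}.
\end{equation}
Conjugation by $S$ replaces $T$ with $T(2\lambda\lambda^{\sf T}-I)$, which gives
\begin{equation}
 2\,{\rm tr}M^2=2\,{\rm tr}(\rho_0S\rho_0S)=|T\lambda|^2+\tau_0 .
\end{equation}
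For $\det T\geqslant0$, Eq.~(\ref{eig}) gives $N\leqslant1$ and $\det M=\det\rho_0=D/256$. Thus $(s\cdot\lambda)^2\leqslant|T\lambda|^2+\tau_1$ for all unit $\lambda$, that is, $\tau(T,s)\leqslant\tau_1$. Equations (\ref{graves}) and (\ref{key}) now give Eq.~(\ref{pos}).

The second step uses the duality theorem for the conditional min-entropy of K\"onig, Renner and Schaffner \cite{Konig}. For two qubits it states that
\begin{align}
 &2\max_\Lambda\langle\Psi^-|(\Lambda\otimes{\rm id})(\rho)|\Psi^-\rangle\nonumber\\
 &\qquad=\min\{{\rm tr}\,Y:\;Y\otimes I\geqslant\rho\},
\end{align}
where $\Lambda$ runs over all channels. Suppose that $F_{\rm G}\leqslant2/3$. By Eq.~(\ref{fid}) the minimum is at most one. After adding a nonnegative multiple of $I$ to the minimizer, we have $Y\otimes I\geqslant\rho$ with ${\rm tr}\,Y=1$.

Then $Y\otimes I-\rho$ is positive and has unit trace, so it is a state. Its correlation matrix is $-T$, and Bob's Bloch vector is $-s$. One of $T$ and $-T$ has nonnegative determinant, so Eq.~(\ref{pos}) applies either to this state or to $\rho$. Since $W(-T,-s)=W(T,s)$, we get $W(T,s)\leqslant1$ in both cases. Proposition 1 then gives our last result.
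\\

{\bf Proposition 4.} Suppose that a two-qubit state violates a Bell inequality with arbitrary POVMs for Alice and two-outcome measurements for Bob. Then $F_{\rm G}>2/3$: Alice has a four-outcome measurement that teleports nonclassically while Bob applies only Pauli corrections.
\\

This conclusion does not follow from entanglement alone. Every entangled two-qubit state beats $2/3$ under unrestricted local operations and classical communication \cite{Verstraete}. However, the entangled state (\ref{star}) satisfies $\rho_\star\leqslant\frac12I\otimes I$, and so it has $F_{\rm G}=2/3$.

\section{Summary}

We have shown that every two-qubit state which is useless for standard teleportation has an LHV model for all two-outcome measurements. Any Bell violation with such measurements therefore guarantees a fidelity above $2/3$ with Pauli corrections only. This extends Ref.~\cite{Hu} from X states and CHSH, and Ref.~\cite{Horodecki1} from correlation inequalities, to all two-qubit states and all two-outcome Bell inequalities. Together with Popescu's example, it shows that for projective measurements the nonlocal two-qubit states form a proper subset of the useful ones. We also obtained the bound $F_{\rm B}\geqslant(1+R)/3$, and an extension in which the sender uses general measurements in both tasks. Our model does not cover Bell tests in which both parties use nonprojective measurements with three or more outcomes, and we leave that case open.

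\end{document}
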